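# A two-identity proof of the embedding theorem for shift-similar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallery and Zaremsky proved that every finitely generated group embeds in a finitely generated strongly shift-similar group. We derive this directly from two identities between permutations. Instead of deleting a point, which does not respect multiplication, we insert a fixed point, which does. We also give short proofs of their other two main theorems, and an example of an infinite shift-similar group that is not strongly shift-similar.

## 1. Introduction

Let $\mathbb N=\{1,2,\dots\}$. Permutations are composed from right to left. Let $F$ be the normal subgroup of finitely supported permutations in $\operatorname{Sym}(\mathbb N)$.

For $j\in\mathbb N$, let $s_j\colon\mathbb N\to\mathbb N\setminus\{j\}$ be the increasing bijection, and put
$$\psi_j(g)=s_{g(j)}^{-1}\circ g\circ s_j\qquad(g\in\operatorname{Sym}(\mathbb N)).$$
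Thus $\psi_j$ deletes the arrow $j\mapsto g(j)$ and renumbers what is left. Following [MZ], a group $G\le\operatorname{Sym}(\mathbb N)$ is **shift-similar** if $\psi_j(G)\subseteq G$ for all $j$. It is **strongly shift-similar** if, in addition, it is infinite and the map $gF\mapsto\psi_1(g)F$ is surjective on $GF/F$.

**Theorem 1** (Mallery–Zaremsky [MZ, Theorem 3.28]). *Every finitely generated group embeds in a finitely generated strongly shift-similar group.*

### The previous proof

The only earlier proof I know is the original one. The recent paper of Bashwinger and DeBonis [BD] quotes the theorem from [MZ]. That proof places the given group on one parity class of $\mathbb N$ and adjoins the group $E_2$ of eventually $2$-periodic permutations. In the numbering of [MZ], it then uses:

- twisted product and inverse formulas for the maps $\psi_j$, and a resulting reduction to generators (3.4, 3.5, 3.20);
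- an isomorphism $E_2\cong S_2\ltimes H_2$ and known generators of the Houghton group $H_2$ (3.9, 3.24);
- separate checks that $E_2$ is shift-similar and strongly shift-similar;
- a four-case calculation for permutations of "half-finite support" (3.26);
- one argument for shift-similarity and a second for strong shift-similarity, the latter through an induced homomorphism on germs (3.15, 3.27).

### What is new

Section 2 replaces all of these steps by one equality of subgroups, $FG^+=G$, where $g\mapsto g^+$ inserts a fixed point. This equality gives shift-similarity and strong shift-similarity together, and it follows in one line from two identities. The only outside facts needed are Cayley's theorem and the generation of finite symmetric groups by adjacent transpositions.

The use of one parity class, and the infinite cycle $t$ below, come from [MZ]. Their "flip" and the group $E_2$ are not needed. The operation $g^+$ is the direct sum $1\oplus g$ familiar from permutation patterns.

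Section 2 is the entire proof of Theorem 1. Section 3 gives two by-products, and Section 4 treats the other two main theorems of [MZ].

## 2. Proof of Theorem 1

For $g\in\operatorname{Sym}(\mathbb N)$, define $g^+$ by adding $1$ to every entry in the cycle notation of $g$:
$$g^+(1)=1,\qquad g^+(i+1)=g(i)+1.$$
The map $g\mapsto g^+$ is a homomorphism, $F^+\le F$, and $\psi_1(g^+)=g$. Since $g(i)\to\infty$, we have $\psi_j(g)(i)=g(i+1)-1$ for all large $i$. Hence
$$g\in Fh^+\iff\psi_j(g)\in Fh, \tag{1}$$
because both sides say that $g(i+1)=h(i)+1$ for all large $i$.

Let $\Gamma$ be finitely generated. By Cayley's theorem, we may regard it as a group of permutations of the odd numbers that fixes every even number. Put
$$t=(\cdots\ 6\ \ 4\ \ 2\ \ 1\ \ 3\ \ 5\ \cdots),\qquad\text{so that}\qquad t^+=(\cdots\ 7\ \ 5\ \ 3\ \ 2\ \ 4\ \ 6\ \cdots).$$
Then
$$t^+t=(1\ 2)\qquad\text{and}\qquad\gamma^{++}=t\gamma t^{-1}\quad(\gamma\in\Gamma). \tag{2}$$
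The first identity is read off from the two cycles. The second holds because $t$ adds $2$ to every odd number.

Let
$$G=\langle\,\Gamma,\ \Gamma^+,\ t,\ t^+\,\rangle.$$
This group is finitely generated and contains $\Gamma$. It also contains $F$: the conjugates of $(1\ 2)$ by powers of $t$ are the transpositions of neighbours in the cycle $t$, and these generate $F$. So $G=\langle F,\Gamma,\Gamma^+,t\rangle$, and (2) gives
$$FG^+=\langle F,\ \Gamma^+,\ \Gamma^{++},\ t^+\rangle=\langle F,\ \Gamma^+,\ t\Gamma t^{-1},\ t^{-1}\rangle=G.$$

Now let $g\in G$. Since $G\subseteq FG^+$, (1) gives $\psi_j(g)\in FG=G$ for every $j$. Since $G^+\subseteq G$, we also have $g=\psi_1(g^+)\in\psi_1(G)$. Thus $G$ is strongly shift-similar. ∎

## 3. Two by-products

From now on, $\mathcal P$ denotes any one of three classes: amenable groups, elementary amenable groups, or groups with no non-abelian free subgroup. We use the standard facts that each class contains all finite and all abelian groups, and is closed under subgroups, quotients, extensions and directed unions.

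Placing $\Gamma$ on a sparse set gives the following. Part (b) answers [MZ, Question 3.18].

**Proposition 2.**

(a) *Every finitely generated group in $\mathcal P$ embeds in a finitely generated strongly shift-similar group in $\mathcal P$.*

(b) *There is an infinite shift-similar group that is not strongly shift-similar.*

*Proof.* In Section 2, let $\Gamma$ act freely on $X=\{3,9,27,\dots\}$, by identifying $X$ with $\Gamma\times\mathbb N$, and let it fix all other points. Then $\Gamma\cap F=1$.

Use bars for images in $\operatorname{Sym}(\mathbb N)/F$. By (1), the map $\theta(\bar g)=\overline{g^+}$ is an automorphism of this quotient, and every $\psi_j$ induces $\theta^{-1}$. For $k\in\mathbb Z$, put $\Gamma_k=\theta^k(\bar\Gamma)\cong\Gamma$.

Up to finite sets, the elements of $\Gamma_k$ are supported in $X+k$. Distinct translates of $X$ have finite intersection, because the gaps in $X$ tend to infinity. Hence the groups $\Gamma_k$ commute pairwise, and each meets the group generated by the others trivially. They therefore generate their direct sum $D=\bigoplus_{k\in\mathbb Z}\Gamma_k$.

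(a) By (2), we have $\theta(\bar t)=\bar t^{-1}$ and $\Gamma_2=\bar t\,\Gamma_0\bar t^{-1}$. Applying powers of $\theta$ shows that conjugation by $\bar t$ sends $\Gamma_k$ to $\Gamma_{k+2}$ for even $k$, and to $\Gamma_{k-2}$ for odd $k$. So $\bar t$ normalizes $D$, and $G/F\le D\langle\bar t\rangle$. If $\Gamma\in\mathcal P$, it follows that $G/F\in\mathcal P$. Since $F$ is locally finite, $G\in\mathcal P$.

(b) Take $\Gamma\ne1$. Then $\theta^{-1}$ maps $\bigoplus_{k\le0}\Gamma_k$ onto its proper subgroup $\bigoplus_{k\le-1}\Gamma_k$. So the preimage of $\bigoplus_{k\le0}\Gamma_k$ in $\operatorname{Sym}(\mathbb N)$ is infinite and shift-similar, but not strongly shift-similar. ∎

The example in (b) is not finitely generated.

## 4. The other two main theorems of [MZ]

### 4.1. Infinite shift-similar groups contain $F$

In [MZ], the finite case (Lemma 3.6) and the infinite case (Theorem 3.12) of the next result are proved by separate inductions. One direct argument covers both. The cycle formula (3) is due, for finite permutations, to Atkinson and Beals [AB, Lemma 1]; see also [L, Section 4]. We include its verification.

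**Theorem 3.** *A shift-similar group either contains $F$ or equals $S_m=\operatorname{Sym}(\{1,\dots,m\})$ for some $m$.*

*Proof.* Let $G$ be shift-similar. It suffices to show that if some $g\in G$ moves a point $\ge m$, then $S_m\le G$.

In the list $g(1),g(2),\dots$, some value $v\ge m$ appears before a smaller value. Otherwise each $v\ge m$ would be preceded by exactly the values $1,\dots,v-1$, and so would be fixed by $g$. After that smaller value, the list tends to infinity without returning to $v$, so it jumps over $v$. That is, for some $j$,
$$p:=g(j)<v<g(j+1)=:r+1.$$
In particular, $r>p$ and $r\ge m$.

Compare the lists of $\psi_j(g)$ and $\psi_{j+1}(g)$. In position $j$ they have $r$ and $p$, respectively. An original entry $x$ with $p<x\le r$ becomes $x-1$ in the first list and remains $x$ in the second. All other entries agree. Hence
$$c:=\psi_{j+1}(g)\,\psi_j(g)^{-1}=(p\ \ p{+}1\ \cdots\ r)\in G. \tag{3}$$

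Now $\psi_p(c)=(p\ \cdots\ r{-}1)$, so $G$ contains $\psi_p(c)^{-1}c=(r{-}1\ \ r)$. Applying $\psi_1$ repeatedly gives $(r{-}2\ \ r{-}1),\dots,(1\ 2)$. These transpositions generate $S_r$, which contains $S_m$. ∎

### 4.2. Amenability of Houghton-like groups

Let $G$ be shift-similar and $n\ge1$. For a finite set $M\subseteq\{1,\dots,n\}\times\mathbb N$, let $\beta_{k,M}$ be the increasing enumeration of $(\{k\}\times\mathbb N)\setminus M$.

The Houghton-like group $H_n(G)$ consists of the permutations of $\{1,\dots,n\}\times\mathbb N$ that carry some finite set $M$ onto a finite set $M'$ and, for each $k$, act on the rest of the $k$th ray as
$$\beta_{k,M'}\circ g_k\circ\beta_{k,M}^{-1}\qquad\text{for some }g_k\in G.$$
It is shown in [MZ] that these permutations form a group. The proof below does not depend on this, since it applies equally to the group they generate.

**Theorem 4** ([MZ, Theorem 5.9]). *$H_n(G)\in\mathcal P$ if and only if $G\in\mathcal P$.*

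The original proof treats finite, strongly shift-similar and other groups separately, using structure results for $H_1(G)$. Taking germs along the rays avoids both the cases and the structure results. The group of germs is the near symmetric group (see [C]). Germs along rays were already used to study $H_n(G)$ in [BD], and I claim no novelty for that viewpoint.

*Proof.* The group $G$ embeds in $H_n(G)$ by acting on the first ray. This gives one direction.

Conversely, suppose $G\in\mathcal P$. Let $Q$ be the group of bijections between cofinite subsets of $\mathbb N$, where two are identified if they agree on all large integers. Let $K$ be the image of $G$ in $Q$, and let $\sigma\in Q$ be the class of $i\mapsto i+1$.

Since $\psi_1(g)(i)=g(i+1)-1$ for large $i$, shift-similarity gives $\sigma^{-1}K\sigma\le K$. Thus $L=\bigcup_{m\ge0}\sigma^mK\sigma^{-m}$ is an increasing union of groups in $\mathcal P$, and it is normalized by $\sigma$. Hence $\langle K,\sigma\rangle=L\langle\sigma\rangle\in\mathcal P$.

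Each $\beta_{k,M}$ is eventually a translation. Taking germs along the $n$ rays therefore defines a homomorphism
$$H_n(G)\longrightarrow\langle K,\sigma\rangle^n.$$
Its kernel consists of finitely supported permutations, so it is locally finite. Hence $H_n(G)\in\mathcal P$. ∎

## References

[AB] M. D. Atkinson and R. Beals, *Permutation involvement and groups*, Q. J. Math. **52** (2001), 415–421.

[BD] E. Bashwinger and P. DeBonis, *Property Gamma and McDuff factors from shift-similar and Houghton-like groups*, arXiv:2611.09227 (2026).

[C] Y. Cornulier, *Near actions*, arXiv:1901.05065 (2019).

[L] E. Lehtonen, *Permutation groups arising from pattern involvement*, arXiv:1605.05571 (2016).

[MZ] B. Mallery and M. C. B. Zaremsky, *Houghton-like groups from "shift-similar" groups*, J. Comb. Algebra **9** (2025), 169–208; arXiv:2202.00822.
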